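\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
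\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic measures for unitary groups over finite fields]{Ergodic invariant measures for infinite-dimensional unitary groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Olshanski reduced the classification of coadjoint-invariant Radon measures for the infinite unitary groups over a finite field to finding the boundaries of two branching graphs. These graphs are built from Hall--Littlewood functions with parameter $-q^{-1}$.

We show that each boundary maps onto a marked Thoma simplex, in which a group of equal coordinates carries one of two marks if its size is odd, and one of three marks if its size is even. We prove that the map is bijective over a residual subset of the simplex, and also over all points with finitely many nonzero coordinates, including the Plancherel point. Over all these points we obtain formulas for the ergodic measures. Injectivity over the whole simplex remains open.
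\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Fix an odd prime power $q$ and put $t:=-q^{-1}$. In \cite{CO1}, Cuenca and Olshanski considered the groups $U(2\infty,q^2)$ and $U(2\infty+1,q^2)$, acting by conjugation on infinite skew-Hermitian matrices that are almost strictly upper triangular. They asked for the ergodic invariant Radon measures, and showed that it suffices to find those supported on pronilpotent matrices.

Let $P_\la,Q_\la\in\Sym$ be the Hall--Littlewood (HL) functions with parameter $t$, in the notation of \cite{Mac}. Set $\wt P_\la:=(-1)^{n(\la)}P_\la$ and $\wt Q_\la:=(-1)^{n(\la)}Q_\la$. A linear functional $\Phi$ on $\Sym$ is \emph{positive} if all $\Phi(\wt Q_\la)\ge0$, and \emph{harmonic} if $\Phi(p_2f)=\Phi(f)$ for all $f$. It is \emph{even} (\emph{odd}) if it vanishes in odd (even) degrees. The \emph{root} is $e:=1$ in the even case and $e:=\wt Q_{(1)}$ in the odd case. An even or odd functional is \emph{normalized} if $\Phi(e)=1$.

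By \cite[Theorem 8.9 and Sect. 8.4]{CO1}, the invariant measures on pronilpotent matrices correspond to the positive harmonic functionals, even for the first group and odd for the second. The cylinder set over a nilpotent $N\times N$ matrix of Jordan type $\la$ gets the mass
\begin{equation}\label{mass}
q^{n(\la)-N(N-1)/2}(1-q^{-2})^{-N/2}\,\Phi(\wt Q_\la).
\end{equation}
Fix a parity, and let $\partial$ be the set of extreme normalized positive harmonic functionals of this parity. This is the boundary of the even or odd HL-deformed Young graph, and it parametrizes the ergodic measures up to a scalar.

\begin{problem}[{\cite[Problem 1.3]{CO1}, with $t=-q^{-1}$}]\label{problem}
Describe $\partial$.
\end{problem}

\subsection{Earlier work}
For the general linear groups, the parallel problem is solved by Matveev's proof \cite{Mat} of Kerov's conjecture, and the boundary is a Thoma simplex. For the unitary groups, the main theorem of \cite{CO1} is the reduction just recalled; it is accompanied there by several examples of positive harmonic functionals.

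Later Cuenca and Olshanski adapted Kerov's mixing construction to this setting and obtained families of such functionals with infinitely many parameters \cite{CO2}, \cite{CO3}. The paper \cite{CO3} is the closest to the present one, and it poses the description of the extreme rays as an open problem. It relies on a positivity result of Shen and Van Peski \cite{SVP1}, which is essential for us too.

\subsection{The results}

\subsubsection{}
Let $\Om$ be the set of triples $\om=(\al,\be,\ga)$, where $\al_1\ge\al_2\ge\dots\ge0$ and $\be_1\ge\be_2\ge\dots\ge0$ are summable and $\ga\ge0$. Each $\om$ defines a character of the algebra $\A:=\R[p_2,p_4,\dots]$:
$$
\chi_\om(p_{2k}):=\ga\de_{k1}+\sum_i\al_i^k+\frac{(-1)^{k-1}}{1-t^{2k}}\sum_j\be_j^k .
$$
The subset $\Om_1:=\{\om:\chi_\om(p_2)=1\}$ is the Thoma simplex for the HL parameter $t^2$. We give it the topology of coordinatewise convergence of $(\al,\be)$.

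\begin{definition}
A \emph{block} of $\om$ is a maximal group of equal nonzero $\al_i$'s, or of equal nonzero $\be_j$'s. Their common value is the \emph{value} of the block, and their number is its \emph{size}. A \emph{marking} $w$ of $\om$ assigns to each block of odd size one of the words $0$, $1$, and to each block of even size one of the words $\varnothing$, $01$, $10$. Let $\widehat\Om_1$ be the set of pairs $(\om,w)$ with $\om\in\Om_1$.
\end{definition}

\begin{theorem}\label{main}
For either parity, there is a surjective map $\partial\to\widehat\Om_1$, $\Phi\mapsto(\om,w)$, such that $\Phi(gf)=\chi_\om(g)\Phi(f)$ for all $g\in\A$ and $f\in\Sym$. The preimage of $(\om,w)$ is a single point whenever the following two conditions hold:

\smallskip
{\rm(A)} $\ga=0$, or only finitely many $\be_j$ are nonzero;

\smallskip
{\rm(B)} $\displaystyle\liminf_{u\downarrow0}\sum\frac{\min(\xi,u)}{|\xi-u|}<\infty$, where the sum is over the blocks marked by a nonempty word, and $\xi$ is the value of the block.

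\smallskip\noindent
This point is given by formula \eqref{formula} below.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(1)} Let $\om\in\Om_1$ have finitely many blocks, $k$ of odd size and $l$ of even size, with $\ga$ arbitrary. Then exactly $2^k3^l$ points of $\partial$ lie over $\om$. In particular, the Plancherel-type measure of \cite{CO1} is ergodic, and it is the only one over $\om=(0,0,1)$.

{\rm(2)} The map $\partial\to\widehat\Om_1$ is bijective over a residual subset of\/ $\Om_1$.
\end{corollary}

Another consequence is that the Haar measure on pronilpotent matrices is not ergodic, in contrast to the general linear case (Example \ref{haar}).

\subsubsection{}
We conjecture that $\partial\to\widehat\Om_1$ is a bijection, which would settle Problem \ref{problem} completely. We do not prove this. When (A) or (B) fails, we only show that the preimage of $(\om,w)$ is nonempty.

\subsubsection{}
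Sections \ref{s2} and \ref{s3} prepare the tools. In Section \ref{s4} we remove one block from $\om$. The idea of removing a pole comes from the theory of totally positive sequences and is used in \cite{Mat}. The new feature is that one has to record the parities of the lengths of long rows and columns; these are the letters of the marking. Similar parities occur in Hironaka's work on $p$-adic Hermitian matrices \cite{H}; see also \cite{SVP2}. In Section \ref{s5} we remove the parameter $\ga$. The proof is completed in Section \ref{s6}.

\section{Positive functionals: preliminaries}\label{s2}

\subsection{The cones $K(\om)$}
We use three known results. Write $P^{(2)}_\mu:=P_\mu(x_1^2,x_2^2,\dots;t^2)$; these functions form a basis of $\A$.

\begin{theorem}\label{known}
{\rm(1)} {\rm(\cite[Theorem 8.6, Lemma 8.4]{CO1})} Put $m_j:=m_j(\mu)$ and $m_0:=\infty$. The coefficient of $\wt Q_\la$ in $(1-t^2)p_2\wt Q_\mu$ is $(1-t^{m_{k-1}})(1-t^{m_{k-1}-1})$ if $\la/\mu$ is two boxes in column $k$. It is $(-t)^{m_k}(1+t)(1-t^{m_{k-1}})$ if $\la/\mu$ is two boxes in columns $k$ and $k+1$. Otherwise it is $0$. Every diagram can be reached by such steps from $\varnothing$ or from $(1)$.

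{\rm(2)} {\rm(\cite[Theorem 1.1]{SVP1}, see \cite[Sect. 3]{CO3})} Each product $P^{(2)}_\mu\wt Q_\nu$ is a nonnegative combination of the $\wt Q_\la$.

{\rm(3)} {\rm(\cite[Theorem 1.4]{Mat})} The characters of $\A$ that equal $1$ on $p_2$ and are nonnegative on all $P^{(2)}_\mu$ are precisely the $\chi_\om$ with $\om\in\Om_1$.
\end{theorem}

For $\om\in\Om$, let $K(\om)$ be the cone of positive functionals such that $\Phi(gf)=\chi_\om(g)\Phi(f)$ for $g\in\A$, $f\in\Sym$. It is the direct sum of its even and odd parts. By Theorem \ref{known}(1), an element $\Phi\in K(\om)$ of definite parity satisfies
\begin{equation}\label{harnack}
\Phi(\wt Q_\la)\le C_\la\,\chi_\om(p_2)^{\lfloor|\la|/2\rfloor}\,\Phi(e).
\end{equation}
So the normalized elements of $K(\om)$ form a compact set. Also, $K(0)$ is spanned by two functionals, which extract the coefficients of the two roots. We denote either of them by $\de$.

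\begin{proposition}\label{ring}
The set $\partial$ is the disjoint union, over $\om\in\Om_1$, of the sets of normalized extreme elements of $K(\om)$ of the given parity.
\end{proposition}

\begin{proof}
We follow the proof of the Vershik--Kerov ring theorem \cite{Ke}. Let $\Phi\in\partial$. The functional $\Phi(P^{(2)}_\mu\,\cdot\,)$ is positive and harmonic. It is majorized by a multiple of $\Phi$, because $p_2^n$ is a combination of all $P^{(2)}_\mu$, $|\mu|=n$, with positive coefficients. Hence it is a nonnegative multiple of $\Phi$, and $\Phi\in K(\om)$ for some $\om\in\Om_1$ by Theorem \ref{known}(3).

Conversely, let $\Phi\in K(\om)$ be normalized, and write it as an integral over $\partial$ by Choquet's theorem. Since $\Phi((g-\chi_\om(g))^2e)=0$ for all $g\in\A$, the representing measure is carried by $\partial\cap K(\om)$. If $\Phi$ is extreme in $K(\om)$, it is a Dirac measure.
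\end{proof}

\subsection{Rows and columns}
We treat rows and columns together and call them \emph{lines}. Once one of these two \emph{types} is chosen, a partition $\la$ lists the lengths of the lines of a diagram; lines of length $0$ are allowed. We extend scalars to $\mathbb C$ and use the following notation.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \text{rows} & \text{columns}\\ \hline
U_\la & Q_\la & \ii^{|\la|}P_{\la'}\\
B_\la & \wt Q_\la & \wt P_{\la'}\\
G(z)=\sum_n U_{(n)}z^n & \prod_j(1-tx_jz)/(1-x_jz) & \prod_j(1+\ii x_jz)\\
S(u)p_k & p_k+u^k & p_k-(\ii u)^k/(1-t^k)\\
\Pi(z) & (1-tz)/(1-z) & 1/(z;t)_\infty\\
\text{\emph{own} parameters} & \al_i & \be_j
\end{array}
$$
Here $S(u)=\sum_j S_ju^j$ is an algebra automorphism. For real $u$, it is adjoint to multiplication by $G(u)$ with respect to the Hermitian HL scalar product. As operators,
\begin{equation}\label{comm}
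S(u)G(z)=\Pi(uz)\,G(z)S(u).
\end{equation}
Composing $\chi_\om$ with $S(\pm a)$, $a>0$, adds the own parameter $a^2$ to $\om$.

The Pieri rules \cite[Ch. III, (3.2), (5.7$'$), (5.8$'$)]{Mac} read $G(z)U_\la=\sum_\nu\psi_{\nu/\la}z^{|\nu|-|\la|}U_\nu$, summed over $\nu_1\ge\la_1\ge\nu_2\ge\la_2\ge\cdots$, where
\begin{equation}\label{psi}
\psi_{\nu/\la}=\prod_{j\ge1:\ m_j(\nu)<m_j(\la)}(1-t^{m_j(\la)})\quad\text{(rows)},\qquad
\psi_{\nu/\la}=\prod_j\binom{\nu_j-\nu_{j+1}}{\nu_j-\la_j}\quad\text{(columns)}.
\end{equation}
All binomial coefficients are Gaussian, with base $t$. Like the numbers $(t;t)_n$, they lie between two positive constants.

Put $\Ga(z):=G(z)G(-z)=\sum_n\Ga_nz^{2n}$. The element $\Ga_n$ is a positive multiple of $P^{(2)}_{(n)}$ or of $P^{(2)}_{(1^n)}$. By Theorem \ref{known}(2),
\begin{equation}\label{Gamma}
\Ga(z)B_\la=\sum_\nu\Ga(\la,\nu)z^{|\nu|-|\la|}B_\nu,\qquad
\Ga(\la,\nu)=\Big|\sum_\ka(-1)^{|\ka|}\psi_{\ka/\la}\psi_{\nu/\ka}\Big|.
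\end{equation}
The series $X(z)=X_\om(z):=\chi_\om(\Ga(z))$ equals, for rows and for columns respectively,
\begin{equation}\label{X}
e^{(1-t^2)\ga z^2}\prod_i\frac{1-t^2\al_iz^2}{1-\al_iz^2}\prod_j(1+\be_jz^2),\qquad
e^{\ga z^2}\prod_i(1+\al_iz^2)\prod_j\frac1{(\be_jz^2;t^2)_\infty}.
\end{equation}

Finally, let $c_d:=\sum_{k=0}^d(-1)^k\psi_{(d)/(k)}$. Then $c_0=1$, and $c_d=0$ for odd $d$. For even $d>0$ we have $c_d=1+t$ for rows and, by Gauss's formula, $c_d=(t;t^2)_{d/2}$ for columns. In both cases $c_{2d}\to2\Pi(-1)>0$ as $d\to\infty$.

\subsection{Four moves}

\begin{lemma}\label{moves}
There is a constant $C=C(t)$ such that $\Ga(\la,\nu)\ge1/C$ whenever the partition $\la$ is obtained from $\nu$ by one of the following moves:

{\rm(a)} shortening one line by an even amount, without changing the order of the lines;

{\rm(b)} deleting two consecutive lines of equal parity;

{\rm(c)} deleting the outer two of three consecutive lines with alternating parities;

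{\rm(d)} removing one box from each of two consecutive lines whose lengths differ by at most $1$, without changing the order of the lines.
\end{lemma}

\begin{proof}
We compute the sum in \eqref{Gamma} from \eqref{psi}. In (a), if the line loses $d$ boxes, then $\Ga(\la,\nu)=\psi_{\nu/\la}c_d$, and $\psi_{\nu/\la}$ has at most one nontrivial factor. In (b), $\Ga(\la,\nu)=c_d$, where $d$ is the difference of the two lengths.

In (c), let the lengths be $L+d$, $L$, $L-d'$, with $d,d'$ odd. The only free lines of $\ka$ are $L+k$ and $L-l$, where $0\le k\le d$ and $0\le l\le d'$. For rows, the term is $\psi_{(d)/(k)}\psi_{(d')/(l)}$, multiplied by $1-t$ if $k,l>0$ and by $1-t^2$ if $k=l=0$. Up to sign, the sum is
\begin{equation}\label{three}
(1-t)c_dc_{d'}+t(c_d+c_{d'}-1)-t^2,
\end{equation}
which equals $-t(1+t)$. For columns, the identity $\binom{k+l}k=\sum_rt^{r^2}\binom kr\binom lr$ gives
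$$
\sum_{k,l}(-1)^{k+l}\binom dk\binom{d'}l\binom{k+l}k=\sum_rt^{r^2}\binom dr\binom{d'}r c_{d-r}c_{d'-r}.
$$
Only odd $r$ contribute. All these terms are negative, and the term $r=1$ is bounded away from $0$.

In (d) we apply Theorem \ref{known}(1). The exponent of $-t$ there is at most $1$, and passing from $\wt Q$ to $\wt P$ changes the coefficient by a factor bounded away from $0$.
\end{proof}

Note that (b) or (c) applies within any three consecutive lines. For $\Phi\in K(\om)$ and $z>0$, the lemma gives
\begin{equation}\label{down}
\Phi(B_\nu)\le C\chi_\om(\Ga_n)\Phi(B_\la),\qquad \sum_\nu z^{|\nu|}\Phi(B_\nu)\le CX(z)\,z^{|\la|}\Phi(B_\la).
\end{equation}
Here $2n=|\nu|-|\la|$, and the sum is over all $\nu$ that lead to $\la$ in one move.

\begin{lemma}\label{growth}
Let $\Phi\in K(\om)$ have definite parity, and let $z>0$.

{\rm(1)} If $\ell(\nu)\le N$, then $z^{|\nu|}\Phi(B_\nu)\le C_NX(z)^{C_N}z^{\deg e}\Phi(e)$.

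{\rm(2)} If $X(z)\le M$ for both types, then $z^{|\nu|}\Phi(\wt Q_\nu)\le C_M^{1+\sqrt{|\nu|}}z^{\deg e}\Phi(e)$ for all $\nu$. The same holds for $\wt P_\nu$.
\end{lemma}

\begin{proof}
(1) Apply (a) to each line, starting from the last one, so that all lengths become at most $N$. Then use \eqref{down}, \eqref{harnack} and the bound $(1-t^2)z^2\chi_\om(p_2)\le X(z)$.

(2) Let $d\le\sqrt{|\nu|}$ be the side of the Durfee square. After at most $d$ moves (b) or (c) on rows, at most two rows are longer than $d$. Then at most $d$ columns are longer than $2$, and after at most $d$ such moves on columns, at most two of these remain. Two moves (a) on columns leave at most four rows, and (1) applies. We change basis a bounded number of times. Each change costs a factor at most $C^{\sqrt{|\nu|}}$, since a diagram of size at most $|\nu|$ has $O(\sqrt{|\nu|})$ distinct parts.
\end{proof}

\section{Diagrams with long lines}\label{s3}

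\subsection{The operators $T$ and $D$}
Let $V(u):=G(-1/u)S(u)$. For $\eps\in\{0,1\}$, let $J_\eps$ be the operator $(-1)^{\deg}$ in the case of rows, and the scalar $\ii^\eps$ in the case of columns. For $a>0$ we set
$$
T_\eps(a):=\tfrac12J_\eps\big(V(a)+(-1)^\eps V(-a)\big),\qquad D(a):=S(a)S(-a).
$$
We write
$$
T_\eps(a)B_\la=\sum_{\mu:\ |\la|-|\mu|\equiv\eps}T(\la,\mu)a^{|\la|-|\mu|}B_\mu,\qquad
D(a)B_\la=\sum_\mu D(\la,\mu)a^{|\la|-|\mu|}B_\mu.
$$
Congruences are modulo $2$, and the first sum is infinite. Since $V(u)^*=V(-1/u)$ for real $u$, we have
\begin{equation}\label{adjoint}
T_\eps(a)^*=T_\eps(1/a).
\end{equation}

Let $\Si(c)$ be the automorphism sending $p_2$ to $p_2+c$ and fixing the other $p_k$. The matrices of $D(a)$ and of $\Si(c)$, $c\ge0$, are nonnegative, because $D(a)$ is adjoint to $\Ga(a)$ and $\partial/\partial p_2$ is adjoint to a positive multiple of $p_2$. Operators of this kind underlie the mixing construction of \cite{CO3}.

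Let $\Si$ be a product of $\Si(c)$ and of operators $D(b)$ of either type. It may be infinite, provided $\sum b^2<\infty$. Then $\Si p_{2k}=p_{2k}+\chi_{\om'}(p_{2k})$ for some $\om'$ whose blocks have even size, and
\begin{equation}\label{SiT}
\Si\, T_\eps(a)=X_{\om'}(1/a)^{1/2}\,T_\eps(a)\,\Si .
\end{equation}
This is an identity of series in $a$ with nonnegative coefficients.

\subsection{Limits of the Pieri coefficients}
Define $A_nU_\mu:=U_{(n,\mu)}$ for $n\ge\mu_1$. The symbol $\approx$ will mean that the difference of the two sides is a combination of elements $U_{(n+j,\mu)}$, with $(j,\mu)$ in a finite set independent of $n$ and with coefficients $O(|t|^n)$.

\begin{lemma}\label{long}
Fix $f,g\in\Sym$ and partitions $\la,\mu$.

{\rm(1)} $f\cdot A_ng\approx\sum_jA_{n+j}\big((S_jf)g\big)$.

{\rm(2)} $\Ga(\la,(N,\mu))\to2\Pi(-1)T(\la,\mu)$ as $N\to\infty$ with $N\equiv|\la|-|\mu|$.

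{\rm(3)} $\Ga(\la,(N_1,N_2,\mu))=c_{N_1-N_2}D(\la,\mu)+O(|t|^{N_2})$ as $N_2\to\infty$, uniformly in $N_1\ge N_2$.
\end{lemma}

\begin{proof}
The coefficient of $U_\mu$ in $S(1)U_\la$ is $\varphi_{\la/\mu}:=\psi_{\la/\mu}\|U_\la\|^2/\|U_\mu\|^2$. Here $\|U_\la\|^2$ is $\prod_j(t;t)_{m_j(\la)}$ for rows and $\prod_j(t;t)^{-1}_{\la_j-\la_{j+1}}$ for columns. From \eqref{psi},
\begin{equation}\label{stab}
\psi_{(N,\mu)/\la}=\varphi_{\la/\mu}+O(|t|^N).
\end{equation}

(1) By \eqref{stab}, $U_{(n)}g\approx\sum_jA_{n+j}S_jg$. Hence $A_ng\approx\sum_jU_{(n+j)}S'_jg$, where $S(u)^{-1}=\sum S'_ju^j$. Multiplication by $f$ preserves $\approx$, since $f$ is a polynomial in the $U_{(k)}$. Multiply the second relation by $f$, apply the first one, and use that $S(u)$ is multiplicative.

(2) By the Pieri rule, $\Ga(1)=\sum_{n\ge k}(-1)^kc_{n-k}A_nU_{(k)}$. By (1), the coefficient of $U_{(N,\mu)}$ in $\Ga(1)B_\la$ tends to the coefficient of $U_\mu$ in
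$$
2\Pi(-1)\sum_{j+k\equiv N}(-1)^kU_{(k)}S_jB_\la=\Pi(-1)\big(V(1)+(-1)^NV(-1)\big)B_\la .
$$
It remains to note that $A_NB_\mu$ equals $(-1)^{|\mu|}B_{(N,\mu)}$ for rows, and $\ii^\eps B_{(N,\mu)}$ with $\eps\equiv N$ for columns.

(3) In \eqref{Gamma} take $\nu=(N_1,N_2,\mu)$ and $\ka=(k,\bar\ka)$, where $N_2\le k\le N_1$. For $N_2>\la_1$ we have $\psi_{\nu/\ka}=\psi_{(N_1-N_2)/(k-N_2)}\,\psi_{(N_2,\mu)/\bar\ka}$. Replace $\psi_{\ka/\la}$ by $\varphi_{\la/\bar\ka}$; by \eqref{stab}, the errors $O(|t|^k)$ add up to $O(|t|^{N_2})$. Now sum over $k$ and apply \eqref{stab} again. The coefficient of $U_\nu$ in $\Ga(1)U_\la$ becomes
$$
(-1)^{N_2}c_{N_1-N_2}\sum_{\bar\ka}(-1)^{|\la|-|\bar\ka|}\varphi_{\la/\bar\ka}\varphi_{\bar\ka/\mu}+O(|t|^{N_2}).
$$
The last sum is the coefficient of $U_\mu$ in $D(1)U_\la$. For $N_1\equiv N_2$, the sign $(-1)^{N_2}$ disappears on passing to the basis $B$.
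\end{proof}

By (2), $T(\la,\mu)\ge0$. Moreover, for any $\mu$ and $\eps$ there is $\la$ with $|\la|-|\mu|\equiv\eps$ and $T(\la,\mu)>0$: take $\la=(k,\mu)$ with $k\ge\mu_1$, $k\equiv\eps$, and use move (a).

For a word $w=\eps_1\dots\eps_n$, put $T_w(a):=T_{\eps_1}(a)\cdots T_{\eps_n}(a)$. If $\Phi$ is positive, the composition $\Phi T_w(a)$ is defined on each $B_\la$ by a series with nonnegative terms. We call it \emph{finite} if all these series converge. It is nonzero if $\Phi\ne0$. If it is finite, then so is $\Phi T_{w'}(a)$ for each initial segment $w'$ of $w$. For $g\in\A$ we have $T_\eps(a)(gf)=(S(a)g)\,T_\eps(a)f$. So each letter of $w$ adds one own parameter $a^2$ to the character, and $D(a)$ adds two.

\section{Removing a block}\label{s4}

In this section, $a^2>0$ is the largest own parameter of $\om$, and $m$ is the size of its block. We write $\om^{(j)}$ for $\om$ with $j$ copies of this parameter deleted, and put $\om':=\om^{(m)}$.

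\subsection{Removing a pole}

\begin{lemma}\label{pole}
Every $\Phi\in K(\om)$ can be written as
$$
\Phi=\Phi_0T_0(a)+\Phi_1T_1(a)+\Phi_*D(a),
$$
where $\Phi_0,\Phi_1\in K(\om^{(1)})$, and $\Phi_*\in K(\om^{(2)})$ if $m\ge2$, while $\Phi_*=0$ if $m=1$.
\end{lemma}

\begin{proof}
Let $z\uparrow1/a$, so that $X(z)\to\infty$. By \eqref{down} for the moves (a) and (b), we can choose a sequence of values of $z$ along which the following limits exist and are finite, for all $\mu$ and all integers $R\ge\mu_1$:
\begin{align}
\Phi_\eps(B_\mu)&:=\lim\frac{2\Pi(-1)}{X(z)}\sum_{N\equiv\eps,\ N\ge\mu_1}z^N\Phi(B_{(N,\mu)}),\label{parity}\\
\Phi^R_*(B_\mu)&:=\lim\frac1{X(z)}\sum_{N_1\ge N_2>R}c_{N_1-N_2}z^{N_1+N_2}\Phi(B_{(N_1,N_2,\mu)}).\notag
\end{align}
Let $\Phi_*$ be the decreasing limit of $\Phi_*^R$ as $R\to\infty$. We pass to the limit in the identity
$$
\Phi(B_\la)=\frac1{X(z)}\sum_\nu\Ga(\la,\nu)z^{|\nu|-|\la|}\Phi(B_\nu).
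$$
By Lemma \ref{long}(2), the terms with $\nu_2\le R$ give the part $\mu_1\le R$ of the series for $\sum_\eps\Phi_\eps T_\eps(a)B_\la$. By Lemma \ref{long}(3), the other terms give $\Phi^R_*D(a)B_\la$ plus an error. To bound the error, sum over $N_1$ using \eqref{down} for the move (a). This leaves at most a constant times
$$
\sum_{\mu\subseteq\la}\ \sum_{N_2>R}|t|^{N_2}a^{-2N_2}\big(\Phi(B_{(N_2,N_2,\mu)})+\Phi(B_{(N_2+1,N_2,\mu)})\big).
$$
By Lemma \ref{growth}(1), applied at a point slightly below $1/a$, this tends to $0$ as $R\to\infty$. The decomposition follows.

Next, take $f\in\A$ in Lemma \ref{long}(1) and substitute into \eqref{parity}. The errors vanish in the limit, again by Lemma \ref{growth}(1). We get $\chi_\om(f)\Phi_\eps(g)=\Phi_\eps((S(a)f)g)$, that is, $\Phi_\eps\in K(\om^{(1)})$.

By subtraction, $\Phi_*D(a)$ has the character $\chi_\om$. So $\Phi_*$ has the character $\chi_\om\circ D(a)^{-1}$, which sends $\Ga(z)$ to $X(z)(\Pi(az)\Pi(-az))^{-2}$. If $m=1$, this series converges beyond $1/a$ and vanishes at $1/a$. It then has a negative coefficient, which forces $\Phi_*=0$.
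\end{proof}

\subsection{The admissible words}
Let $\Phi$ lie in the linear span of $K(\om')$. Define
$$
\Phi[u_1,\dots,u_n](f):=\Phi\big(G(-1/u_1)\cdots G(-1/u_n)\cdot S(u_1)\cdots S(u_n)f\big).
$$
By Lemma \ref{growth}(1), the functions $\Phi(G(z_1)\cdots G(z_N)f)$ are holomorphic in a polydisc of radius greater than $1/a$. So $\Phi[u_1,\dots,u_n](f)$ is symmetric and holomorphic in a neighborhood of the set $\{|u_j|\ge a\}$.

\begin{proposition}\label{words}
{\rm(1)} Let $\Phi\in K(\om')$ be nonzero. Then $\Phi T_w(a)$ is finite if and only if $w$ is one of the words $\varnothing$, $0$, $1$, $01$, $10$.

{\rm(2)} If\/ $\Phi$ is any nonzero positive functional, then $\Phi D(a)T_\eps(a)$ is not finite.
\end{proposition}

\begin{proof}
(1) We may assume that $\Phi$ has definite parity. Put $a_j:=ae^{(j-1)h}$ with $h>0$. Divided by $a_n^{|\la|}$, the value of $\Phi T_{\eps_1}(a_1)\cdots T_{\eps_n}(a_n)$ on $B_\la$ is a power series in $e^{-h}$ with nonnegative coefficients. So it tends to the corresponding value of $\Phi T_w(a)$, finite or not, as $h\downarrow0$.

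By \eqref{comm}, up to a scalar factor with a finite nonzero limit, this functional equals
\begin{equation}\label{normal}
\sum_{\si\in\{\pm1\}^n}\si_1^{\eps_1}\cdots\si_n^{\eps_n}\prod_{i<j:\ \si_i\ne\si_j}\rho((j-i)h)\cdot\Phi[\si_1a_1,\dots,\si_na_n],
\qquad\rho(h):=\frac{\Pi(e^{-h})}{\Pi(-e^{-h})}.
\end{equation}
We have $\rho(h)=\coth(h/2)\exp\big(2\sum_{k\text{ odd}}\theta_ke^{-kh}/k\big)$, where $\theta_k=-t^k$ for rows and $\theta_k=t^k/(1-t^k)$ for columns. For each type, these $\theta_k$ are nonzero and have the same sign. Therefore
$$
\rho(h)=\rho_{-1}h^{-1}+\rho_0+O(h),\qquad\rho_{-1}\ne0,\quad\rho_0\ne0.
$$

For $n=1$, \eqref{normal} is finite. For $n=2$ and $\eps_1=\eps_2$, it is $\pm2\rho(h)\Phi[a,-a]+O(1)$. This is unbounded, because $\Phi[a,-a]=X_{\om'}(1/a)\,\Phi D(a)\ne0$. For $n=2$ and $\eps_1\ne\eps_2$, the poles cancel and the limit is
\begin{equation}\label{two}
\Phi[a,a]-\Phi[-a,-a]+(-1)^{\eps_2}\rho_{-1}\dot\Phi,\qquad
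\dot\Phi:=\frac d{dh}\Big|_{h=0}\big(\Phi[a,-ae^h]-\Phi[-a,ae^h]\big).
\end{equation}

It remains to exclude $n=3$ with $\eps_1\ne\eps_2$. The two terms with constant $\si$ are bounded. Let $F_k$ be the value of $\Phi[\dots]$ when $\si_k$ is the only negative sign. These three terms add up to
$$
(-1)^{\eps_1}\big(\rho(h)\rho(2h)(F_1+(-1)^{\eps_1+\eps_3}F_3)-\rho(h)^2F_2\big).
$$
Each $F_k$ tends to $F:=\Phi[a,a,-a]$. By symmetry, the term of order $h$ in $F_k$ is an affine function of $k$, so $F_1+F_3=2F_2+O(h^2)$. Apart from the sign in front, the leading term is thus $-\rho_{-1}^2h^{-2}F$ if $\eps_3\ne\eps_1$, and $\rho_{-1}\rho_0h^{-1}F$ if $\eps_3=\eps_1$.

The remaining three terms are obtained by changing $a$ to $-a$ and multiplying by $(-1)^\eps$, where $\eps\equiv\eps_1+\eps_2+\eps_3$. Finally, $\Phi[a,a,-a]+(-1)^\eps\Phi[-a,-a,a]$ is a nonzero multiple of $\Phi T_\eps(a)D(a)\ne0$. So \eqref{normal} is unbounded.

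(2) For $b>a$, \eqref{SiT} gives $\Phi D(a)T_\eps(b)=\Pi(a/b)\Pi(-a/b)\,\Phi T_\eps(b)D(a)$. The scalar factor tends to infinity as $b\downarrow a$, and $\Phi T_\eps(a)D(a)\ne0$.
\end{proof}

\subsection{The structure of $K(\om)$}
To a word $w$ allowed for a block of size $m$ we assign the operator
\begin{equation}\label{W}
W_w:=T_w(a)D(a)^{(m-|w|)/2},
\end{equation}
where $|w|$ is the length of $w$.

\begin{theorem}\label{block}
The map $(\Phi^w)_w\mapsto\sum_w\Phi^wW_w$ is an isomorphism of convex cones
$$
K(\om')^2\to K(\om)\quad\text{for odd $m$},\qquad K(\om')^3\to K(\om)\quad\text{for even $m$}.
$$
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{words}. Applying Lemma \ref{pole} repeatedly, we write $\Phi\in K(\om)$ as a sum of elements of $K(\om')$ composed with products of $T_0(a)$, $T_1(a)$, $D(a)$. Each summand is finite. By Proposition \ref{words}, only the products \eqref{W} occur in the nonzero summands. This proves surjectivity.

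For injectivity, let $\sum\Phi^wW_w=0$, with $\Phi^w$ in the span of $K(\om')$. As $D(a)$ is invertible, we may assume $m\le2$. By \eqref{comm},
$$
\Xi[u_1,\dots,u_n]\Big(f\prod_jG(z_j)\Big)=\prod_{i,j}\Pi(u_iz_j)\cdot\Xi\Big(\prod_jG(z_j)\prod_iG(-1/u_i)\cdot\prod_iS(u_i)f\Big)
$$
for $\Xi$ in this span, and the last factor is holomorphic up to and beyond $|z_j|=1/a$.

For $m=1$, the relation reads $\Xi_+[a]+\Xi_-[-a]=0$, where $\Xi_\pm=\Phi^0J_0\pm\Phi^1J_1$. Evaluate it on $G(z)f$. The residues at $z=\pm1/a$ give $X_{\om'}(1/a)\,\Xi_\pm S(\pm a)=0$. Hence $\Phi^0=\Phi^1=0$.

For $m=2$, by \eqref{two} the relation reads $\Phi^\varnothing D(a)+\Xi_1[a,a]-\Xi_1[-a,-a]+\dot\Xi_2=0$, where $(\Xi_1,\Xi_2)$ is an invertible linear transform of $(\Phi^{01},\Phi^{10})$. Evaluate it on $G(z_1)G(z_2)f$. Multiplying by $(1-az_1)^2(1-az_2)^2$ and setting $z_1=z_2=1/a$ gives $\Xi_1S(a)^2=0$. After that, multiplying instead by $(1-az_1)^2(1+az_2)$ and setting $z_1=-z_2=1/a$ gives $\Xi_2D(a)=0$. So $\Xi_1=\Xi_2=0$, and then $\Phi^\varnothing=0$.
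\end{proof}

\section{Removing the parameter $\gamma$}\label{s5}

\begin{theorem}\label{gamma}
If\/ $\Phi\in K(\al,0,\ga)$, then $\Phi\,\Si(-\ga)\in K(\al,0,0)$.
\end{theorem}

Only positivity has to be checked. Throughout the section we assume that $\be=0$ and $\ga>0$, and that $\Phi\ne0$ has definite parity. The proof combines a sharp growth estimate for columns with a contour integral for rows.

\subsection{The growth along columns}
Put $E(z):=\prod_j(1+x_jz)$.

\begin{proposition}\label{type}
For any $N$ and $\eta>0$ there is $C$ such that
$$
|\Phi(E(z_1)\cdots E(z_N))|\le C\exp\Big((\ga/2+\eta)\sum|z_i|^2\Big),\qquad z\in\mathbb C^N.
$$
\end{proposition}

\begin{proof}
In this proof the lines are columns. By \eqref{X}, $\log X(z)\sim\ga z^2$ as $z\to+\infty$. For $v\in\R_{>0}^N$, put
$$
Z(v):=\sum_{\ell(\nu)\le N}\Phi(B_\nu)\prod_i v_i^{\nu_i/2}.
$$
The functions $R^{-1}\log Z(Rv)$ are convex in $\log v$. By Lemma \ref{growth}(1), their limit points as $R\to\infty$ lie between $0$ and $C_N'\max v_i$. So any sequence $R\to\infty$ has a subsequence along which they converge locally uniformly, for all $N$ at once. Let $L(v)$ be the limit, and set $\Lambda(v):=L(v)-\frac\ga2\sum v_i$ for nonincreasing $v$. We will show that $\Lambda=0$.

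\smallskip
\emph{Step 1.} Let $v$ be nonincreasing, and let $v^+$ be obtained by inserting two entries $u$ in their place in the order. If $\Ga(\la,\nu)\ne0$, then $\nu_{i+2}\le\la_i\le\nu_i$, whence
$$
u^{|\nu|-|\la|}\prod v_i^{\la_i}\le\prod(v^+_i)^{\nu_i}.
$$
Also, $\sum_\la\Ga(\la,\nu)$ is bounded by a polynomial in $|\nu|$ when $\ell(\nu)$ is bounded. Thus \eqref{Gamma} gives $X(\sqrt{Ru})Z(Rv)\le C_\eta Z((1+\eta)Rv^+)$ for any $\eta>0$. Therefore $\Lambda(v)\le\Lambda(v^+)$.

\smallskip
\emph{Step 2.} Let $v$ be strictly decreasing, and let $u$ be one of its entries. For odd $m$, let $v^{(m)}$ be $v$ with this entry repeated $m$ times. Call a sequence of partitions $\nu=\nu(R)$ of size $O(R)$ \emph{dominant} if its term in $Z(Rv^{(m)})$ equals $\exp(RL(v^{(m)})+o(R))$. Dominant sequences exist. Indeed, comparison with $Z(2Rv^{(m)})$ shows that the terms with $|\nu|>CR$ are negligible for large $C$, and there are polynomially many other terms.

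Passing to a subsequence, we assume that each $\nu_i$ has constant parity and that each $\nu_i/R$ converges. We number the $m$ lines that carry the weight $u$ from $1$ to $m$, and denote their limits by $y_1\ge\dots\ge y_m$.

Since $\chi_\om(\Ga_n)\le X(z)z^{-2n}$ for all $z>0$, we have
\begin{equation}\label{rate}
\limsup R^{-1}\log\big(\chi_\om(\Ga_n)(Ru)^n\big)\le y+y\log(\ga u/y)\qquad\text{if }n/R\to y.
\end{equation}
The right-hand side vanishes at $y=0$. It is at most $\ga u$, with equality only at $y=\ga u$.

Suppose that lines $i$ and $j$ among the $m$ can be deleted by a move (b) or (c); for $m\ge3$ such a pair exists. The deletion produces a term of $Z(Rv^{(m-2)})$. By \eqref{down} and \eqref{rate}, $\Lambda(v^{(m)})\le\Lambda(v^{(m-2)})$, and the inequality is strict unless $y_i+y_j=2\ga u$. By Step 1 it is an equality. Hence $\Lambda(v^{(m)})=\Lambda(v)$, and
\begin{equation}\label{pair}
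y_i+y_j=2\ga u\quad\text{for every such pair, in every dominant sequence.}
\end{equation}

\smallskip
\emph{Step 3.} Take $m=7$. Applying \eqref{pair} within the first three and within the last three lines gives $y_3\le\ga u\le y_5$. So $y_3=y_4=y_5=\ga u$.

Suppose that $y_i=y_{i+1}=\ga u$. We can change the parities of these two lines as follows. First, shorten by $2$ every later line of $\nu$ with a positive limit, starting from the last one. Next, shorten line $i$ by an even amount $o(R)$, so that it exceeds line $i+1$ by at most $1$. Then apply the move (d). By \eqref{down} and \eqref{rate} with $y=0$, the new sequence is dominant. It has the same limits, and all other parities are unchanged.

In one of the two sequences, lines $i-1$ and $i$ have equal parity. So $y_{i-1}=\ga u$ by \eqref{pair}, if $i>1$. Likewise $y_{i+2}=\ga u$, if $i<6$. It follows that $y_1=\dots=y_7=\ga u$.

Regard $L(v^{(7)})$ as a function $l(u)$, the other entries of $v$ being fixed. Our dominant sequence shows that $l(u')\ge l(u)+\frac72\ga u\log(u'/u)$. This holds for all $u,u'$ in an interval, so $l'(u)=\frac72\ga$. Thus $\Lambda$ is locally constant in each coordinate on the set of strictly decreasing $v$, hence constant there. Letting $v\to0$, we get $\Lambda=0$. By continuity, this holds for all nonincreasing $v$.

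\smallskip
\emph{Step 4.} Since the limit does not depend on the subsequence, $R^{-1}\log Z(Rv)\to\frac\ga2\sum v_i$ uniformly on compact sets of nonincreasing positive $v$. Assume $|z_1|\ge\dots\ge|z_N|$. As in Step 1, the Pieri rule bounds $|\Phi(E(z_1)\cdots E(z_N))|$ by $C_\eta Z(v)$, where $v_i:=|z_i|^2+\eta|z_1|^2$. The directions of these vectors $v$ lie in such a compact set, and $\eta>0$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{gamma}}
Now the lines are rows. We use Jing's operators \cite{J}, defined by $\sum_kH_kz^k:=G(z)S(1/z)^{-1}$. They satisfy $H_kQ_\mu=Q_{(k,\mu)}$ for $k\ge\mu_1$.

Put $\E(y):=\prod_j(1+yx_j^2)$. By \eqref{Gamma} for columns, the coefficients of $\E(y)^n$ are nonnegative combinations of functions $\wt Q_\mu$ with $\mu_1\le2n$ and $|\mu|$ even. Fix $\la=(\la_1,\dots,\la_N)$. Then
$$
I_n(y):=(-1)^{n(\la)}\,\Phi\big(H_{\la_1+2n}\cdots H_{\la_N+2n}\,\E(y)^n\big)
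$$
is a power series in $y$ with nonnegative coefficients. It involves diagrams with boundedly many columns, so it is entire by Lemma \ref{growth}(1).

Since $G(z)\E(-z^2)=E(z)E(-tz)$, we have
$$
F(z):=\Phi(G(z_1)\cdots G(z_N))=\frac{\Phi\big(\prod_iE(z_i)E(-tz_i)\big)}{\prod_i\big(e^{-\ga z_i^2}\prod_j(1-\al_jz_i^2)\big)} .
$$
Fix $r>0$ with $4r^2\al_1<1$. For $0\le L\le\infty$, let $\Delta_L$ be the closed $r$-neighborhood of the double sector
$$
\{z:\ |z|\le L,\ \operatorname{Re}(-z^2)\ge\tfrac34|z|^2\}.
$$
The function $F$ is holomorphic near $\Delta_\infty^N$. We have $\frac34-\frac12(1+t^2)>\frac16$, because $|t|\le\frac13$. So Proposition \ref{type} gives
\begin{equation}\label{decay}
|F(z)|\le C\exp\Big(-\frac\ga6\sum|z_i|^2\Big),\qquad z\in\Delta_\infty^N.
\end{equation}

For a function $\phi$ of one variable, set
$$
\mathcal I_L[\phi]:=(-1)^{n(\la)}\oint\!\cdots\!\oint F(z)\prod_{i<j}\frac{z_i-z_j}{z_i-tz_j}\prod_i\frac{\phi(z_i)\,dz_i}{2\pi\ii\,z_i^{\la_i+1}},
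$$
where each variable runs over the boundary of $\Delta_L$. The set $t\Delta_L$ lies inside $\Delta_L$, at distance at least $(1-|t|)r$ from the boundary. So the integral does not change as $L$ increases, as long as the contour meets no singularity of $\phi$.

By \eqref{comm} and the relation $S(1/z)^{-1}\E(y)=\E(y)/(1+y/z^2)$,
$$
I_n(y)=\chi_\om(\E(y))^n\;\mathcal I_L[(z^2+y)^{-n}]
$$
for $L=0$ and $|y|<r^2$. Hence this holds for every finite $L$, and by analytic continuation for $0\le y\le L^2$. In particular, the integral is nonnegative for these $y$.

Fix $x>0$, and take $y=n/x$ and $L=2\sqrt y$. We obtain $\mathcal I_L[(1+z^2/y)^{-n}]\ge0$. For large $n$, the quantity $|1+z^2/y|$ is bounded below on the contour by a positive absolute constant. Therefore $|1+z^2/y|^{-n}\le\exp(C_1x|z|^2)$ there, with an absolute constant $C_1\ge1$. Choose $x=\ga/(12C_1)$ and let $n\to\infty$. By \eqref{decay}, the outer ends of the contour contribute nothing in the limit, and dominated convergence gives
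$$
0\le\mathcal I_\infty[e^{-xz^2}]=\mathcal I_0[e^{-xz^2}].
$$

Put $c:=2x/(1-t^2)$. Then $\Si(-c)G(z)=e^{-xz^2}G(z)$. Since $Q_\la=H_{\la_1}\cdots H_{\la_N}1$, the last integral equals $\Phi(\Si(-c)\wt Q_\la)$. Thus $\Phi\,\Si(-c)\in K(\al,0,\ga-c)$. The ratio $c/\ga\in(0,1)$ depends only on $t$. Iterating and passing to the limit proves the theorem. \qed

\section{Final result: description of the boundary}\label{s6}

Number the blocks of $\om$ so that their values satisfy $\xi_1\ge\xi_2\ge\cdots$, with an $\al$-block preceding a $\be$-block of the same value. Let $\om_k$ be $\om$ without its first $k$ blocks. Given a marking $w$, let $W_k$ be the operator \eqref{W} of the $k$th block, with $a=\sqrt{\xi_k}$. Put
$$
K(\om,w):=\bigcap_{k\ge0} K(\om_k)W_k\cdots W_1 .
$$
By Theorem \ref{block}, this is a face of $K(\om)$, and each extreme ray of $K(\om)$ lies in exactly one such face. Together with Proposition \ref{ring}, this defines the map $\partial\to\widehat\Om_1$.

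Let $\Psi_n$ be the normalization of $\de\,\Si(\ga)W_n\cdots W_1$, where $\de$ is chosen so that the result has the required parity. The formula promised in Theorem \ref{main} is
\begin{equation}\label{formula}
\Phi=\lim_{n\to\infty}\Psi_n .
\end{equation}
If there are finitely many blocks, we simply take $n$ to be their number. The measure is then given by \eqref{mass}. Theorem \ref{main} follows from the next two propositions.

\subsection{Existence}

\begin{proposition}\label{exist}
The normalized elements of $K(\om,w)$ of a given parity form a compact set, which contains all limit points of $(\Psi_n)$. In particular, this set has an extreme point.
\end{proposition}

\begin{proof}
Consider the functionals $\Phi\in K(\om'')$, where $\om''$ is obtained from $\om_k$ by deleting any set of blocks. On them, the map $\Phi\mapsto\Phi W_k$ is continuous. Indeed, the bound in Lemma \ref{growth}(1) is uniform in $\om''$. So pointwise convergence of $\Phi$ implies locally uniform convergence of $\Phi[u_1,\dots,u_n]$. By \eqref{normal} and \eqref{two}, $\Phi W_k$ is expressed through values and first derivatives of these functions.

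With \eqref{harnack}, this shows that the normalized elements of $K(\om_k)W_k\cdots W_1$ form a compact set. Next, any subsequence of indices $n$ has a further subsequence along which the normalizations of $\de\,\Si(\ga)W_n\cdots W_{k+1}$ converge for every $k$. The limits $\Phi_k$ lie in $K(\om_k)$, and by continuity $\Phi_{k-1}$ is a positive multiple of $\Phi_kW_k$. Hence $\Phi_0\in K(\om,w)$. The last claim follows from the Krein--Milman theorem.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Under conditions {\rm(A)} and {\rm(B)}, the cone $K(\om,w)$ has only one normalized element of each parity.
\end{proposition}

\begin{proof}
For $\Phi\in K(\om,w)$ we write $\Phi=\Phi_kW_k\cdots W_1$ with $\Phi_k\in K(\om_k)$.

\smallskip
\emph{Step 1. We eliminate $\ga$ and the factors $D$.} Write $W_k=W_k^\circ D_k$, where $D_k$ is the power of $D$ in \eqref{W}. By (A) and Theorem \ref{gamma}, $\Phi_n\Si(-\ga)$ is positive for large $n$. In the equality $\Phi_k=\Phi_nW_n\cdots W_{k+1}$, move $\Si(\ga)$ and the $D_i$ to the right by \eqref{SiT}; the scalars that appear are finite and positive. We see that $\Phi_k(\Si(\ga)D_n\cdots D_{k+1})^{-1}$ is positive. So is its limit $\Phi_k^\circ$ as $n\to\infty$.

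By \eqref{SiT} again, $\Phi^\circ_{k-1}$ is a positive multiple of $\Phi^\circ_kW^\circ_k$. Thus $\Phi\mapsto\Phi_0^\circ$ embeds $K(\om,w)$ into $K(\om^\circ,w)$, where $\om^\circ$ has $\ga=0$ and each block has been shrunk to the length of its word. Condition (B) is unaffected. So we may assume $\om=\om^\circ$. If there are now finitely many blocks, the claim follows from the description of $K(0)$. Assume that there are infinitely many.

\smallskip
\emph{Step 2. A minorization of Doeblin type.} Choose a sequence $u\downarrow0$ along which the sum in (B) is at most $C_0$. Let $k=k(u)$ be the number of blocks with $\xi_i>u$. The numbers $u/\xi_i$ for $i\le k$ and $\xi_i/u$ for $i>k$ are at most $C_0/(1+C_0)$, and their sum is at most $C_0$.

Consider the functional $\Theta(f):=\langle f,W_k\cdots W_1e\rangle$. It is a positive multiple of $\de W_1^*\cdots W_k^*$. By \eqref{adjoint}, $W_i^*$ is the operator of the reversed word at $a=\xi_i^{-1/2}$. By Theorem \ref{block}, $\Theta$ is finite and belongs to $K(\om^*)$. Here $\om^*$ has $\ga=0$ and blocks of values $1/\xi_1,\dots,1/\xi_k$, each of size at most $2$.

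By \eqref{X}, there are $\eta>0$ and $M$, depending only on $C_0$ and $t$, such that for both types
$$
X_{\om_k}\big(\sqrt{(1+\eta)/u}\,\big)\le M,\qquad X_{\om^*}\big(\sqrt{(1+\eta)u}\,\big)\le M .
$$
Let $\Phi$ be normalized, and let $\nu_0\in\{\varnothing,(1)\}$ have the parity of $\Phi_k$. Lemma \ref{growth}(2), applied to $\Theta$ and to $\Phi_k$, gives
$$
1=\Phi(e)=\sum_\nu\Theta(\wt P_\nu)\Phi_k(\wt Q_\nu)\le\Theta(\wt P_{\nu_0})\Phi_k(\wt Q_{\nu_0})\sum_\nu C_M^{2+2\sqrt{|\nu|}}(1+\eta)^{1-|\nu|}.
$$
The last sum is a finite constant $C_2$, independent of $u$. Since $\Phi_k\ge\Phi_k(\wt Q_{\nu_0})\,\de$, we get
$$
\Phi\ge\Phi_k(\wt Q_{\nu_0})\,\de W_k\cdots W_1=\Phi_k(\wt Q_{\nu_0})\Theta(\wt P_{\nu_0})\,\Psi_k\ge C_2^{-1}\Psi_k .
$$

Fix a limit point $\Psi$ of the sequence $\Psi_{k(u)}$. It lies in $K(\om,w)$ by Proposition \ref{exist}. Every normalized $\Phi\in K(\om,w)$ of the given parity majorizes $C_2^{-1}\Psi$, so every extreme one equals $\Psi$. By the Krein--Milman theorem, there are no other normalized elements.
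\end{proof}

\subsection{Examples and remarks}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Conditions (A) and (B) hold for every marking. For $\om=(0,0,1)$, formula \eqref{formula} gives $\de\,\Si(1)$. Up to a scalar, this is the Plancherel-type functional of \cite[Sect. 8.4]{CO1}.

(2) The points with finitely many blocks and $\ga=0$ are dense in $\Om_1$. Given such a point and an integer $n$, choose $u<1/n$ much smaller than all its nonzero coordinates. In a sufficiently small neighborhood of the point, $\ga$ and the remaining coordinates have sum less than $u/10$. There $\ga<1/n$, and the sum in (B) is less than $1$ for every marking. Let $O_n$ be the union of these neighborhoods. It is open and dense, and (A), (B) hold on $\bigcap_nO_n$.
\end{proof}

\begin{example}\label{haar}
By \cite[Sect. 8.4]{CO1}, the Haar measure on pronilpotent matrices corresponds to the even or odd part of the functional $\wt Q_\la\mapsto(1-t^2)^{|\la|/2}|t|^{n(\la)}$. It belongs to $K(\om)$ with $\al_i=(1-t^2)t^{2i-2}$, $\be=0$, $\ga=0$. Both functionals \eqref{parity} are nonzero, so by Theorem \ref{block} this measure is not ergodic. Conditions (A) and (B) hold for this $\om$, and the points of $\partial$ over it are parametrized by the infinite sequences of $0$'s and $1$'s.
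\end{example}

\begin{remark}
In \cite{CO1} the two graphs are defined for every $t\in(-1,0)$. We have treated only the values that come from unitary groups, because we rely on Theorem \ref{known}(2). That statement cannot hold on the whole interval. Indeed, for $d=d'=2$ the sum \eqref{three} equals $(1+t)(1+t-t^2)$, which changes sign at $t=(1-\sqrt5)/2$.
\end{remark}

\end{document}
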